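\documentclass{amsart}
\usepackage{amssymb}

\title[Periodic orbits and homoclinics near several saddle-centers]{Periodic orbits and homoclinics near critical levels with several saddle-centers, and a system without homoclinics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\inn}{\operatorname{int}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}

\begin{document}

\begin{abstract}
Let $H:\R^4\to\R$ be smooth and let $S_0\subset H^{-1}(0)$ be a compact singular subset of contact type whose singularities are finitely many saddle-centers. We show that the part $S_E$ of $H^{-1}(E)$ near $S_0$ carries infinitely many periodic orbits for every small $E\neq0$, of either sign. For $E>0$, a Lyapunoff orbit of maximal action has infinitely many homoclinics or lies on a heteroclinic cycle, and the topological entropy is positive unless the branches involved coincide. No convexity, analyticity, symmetry or equality of actions is required. We also show that the contact condition cannot be deleted: there is a smooth Hamiltonian with a sphere-like singular subset whose Lyapunoff orbits have no homoclinics along a sequence of energies $E_k\to0^+$.
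\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When the energy of a Hamiltonian system in $\R^4$ passes the value of a saddle-center, a neck opens in the energy level. The neck contains a hyperbolic periodic orbit, the Lyapunoff orbit, whose invariant manifolds enclose the trajectories that cross it \cite{Co1}. Given a surface of section, preservation of area forces these manifolds to meet \cite{Mc,BGS}. De Paulo and Salom\~ao \cite{PS1} constructed a system of transversal sections near any strictly convex singular sphere with one saddle-center. In \cite{PS2} they deduced, for real-analytic Hamiltonians and energies slightly above the critical one, infinitely many periodic orbits and homoclinics. They also obtained positive entropy when the branches do not coincide.

Later work extends this through finite energy foliations. Several necks are treated in \cite{PHKS,PKSS} under index or convexity assumptions. The dynamical conclusions of \cite{PHKS} require analyticity and equal actions, and cover the cases in which all branches coincide or none do. Liu and Salom\~ao \cite{LS1} obtain one connecting orbit for a Lyapunoff orbit of maximal action, under index and linking conditions. In \cite[Proposition 6.5]{LS2} they obtain multiplicity and entropy for analytic reversible flows with such a foliation and a unique orbit of maximal action. See also \cite{Ka} for the restricted three-body problem, \cite{Be} for homoclinics on a dense set of levels, and \cite{CHR} for generic Reeb flows.

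In this article we extend the theorem of \cite{PS2} in two directions, and we exhibit a limit to further extension. First, we allow any number of saddle-centers with arbitrary actions, assuming only that $H$ is smooth and that the singular subset has contact type. Second, we find infinitely many periodic orbits below the critical value as well. Third, we show that without the contact condition there may be no homoclinic at all.

For positive energies we use no global sections. We fill the tubes bounded by the invariant manifolds with holomorphic disks, as Eliashberg and Hofer \cite{EH} did for a cylinder of trajectories. If two tubes overlap and are not nested, then their disks meet, and positivity of intersections makes the invariant manifolds cross. Necks of smaller action are either removed by surgery or bypassed with the infinite twist. For negative energies we use a logarithmic singularity of the contact volume. The counterexample is built from plugs that cut the unstable manifold into pieces and send the pieces out through the neck.

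\section{Main results}

Let $H:\R^4\to\R$ be smooth, let $\omega_0=\sum dy_i\wedge dx_i$, and define $X_H$ by $i_{X_H}\omega_0=-dH$. We consider saddle-centers $p\in H^{-1}(0)$ at which, in affine symplectic coordinates $z=(x_1,x_2,y_1,y_2)$,
\begin{equation}\label{nf}
H=\tfrac12(y_1^2-\alpha^2x_1^2)+\tfrac\nu2(x_2^2+y_2^2)+O(|z|^3),\qquad \alpha,\nu>0.
\end{equation}
Near $p$ the zero level is a double cone.

\begin{definition}
A singular subset is a compact connected set $S_0\subset H^{-1}(0)$ containing saddle-centers $p_1,\dots,p_l$, $l\ge1$, such that $S_0\setminus\{p_1,\dots,p_l\}$ is open in the regular part of $H^{-1}(0)$, and $S_0$ agrees near each $p_i$ with the half-cone $x_1\ge0$. It has contact type if $\omega_0$ has a smooth primitive $\lambda$ near $S_0$ with $\lambda(X_H)>0$ on $S_0\setminus\{p_1,\dots,p_l\}$.
\end{definition}

For small $E<0$, let $S_E$ be the closed component of $H^{-1}(E)$ near $S_0$. For small $E>0$ there is a Lyapunoff orbit $P_i$ near $p_i$, of action $2\pi E/\nu_i+o(E)$. It is the equator of a sphere close to $\{x_1=0\}$ whose hemispheres are transverse to the flow. In this case $S_E$ denotes the compact region of $H^{-1}(E)$ near $S_0$ bounded by these spheres. We write $W^s(P_i)$ and $W^u(P_i)$ for the branches that start inside $S_E$.

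\begin{theo}[de Paulo--Salom\~ao \cite{PS2}]\label{old}
Let $H$ be real-analytic and let $S_0$ be a strictly convex singular sphere with $l=1$. For all small $E>0$, the interior of $S_E$ contains infinitely many periodic orbits and infinitely many homoclinics to $P_1$. If $W^u(P_1)\ne W^s(P_1)$, the topological entropy is positive.
\end{theo}

A strictly convex $S_0$ has contact type: use the radial Liouville field centered at an interior point. Hence the next statement contains Theorem \ref{old}.

\begin{theo}\label{main}
Let $H$ be smooth and let $S_0$ be a singular subset of contact type. For all small $E>0$ the following holds. Every Lyapunoff orbit of maximal action belongs to a list $P^1,\dots,P^r$, $r\ge1$, of distinct Lyapunoff orbits of maximal action such that $W^u(P^j)=W^s(P^{j+1})$ for $j<r$, and:
\begin{itemize}
\item[(i)] $W^u(P^r)\cap W^s(P^1)$ contains infinitely many orbits lying in $\inn S_E$.
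\item[(ii)] For some $c>0$ and all large $T$, $\inn S_E$ contains at least $cT^2$ geometrically distinct periodic orbits of period at most $T$.
\item[(iii)] If $W^u(P^r)\neq W^s(P^1)$, then this number grows exponentially, and $\inn S_E$ contains a compact invariant set of positive topological entropy.
\end{itemize}
In particular, if only one Lyapunoff orbit has maximal action, then it has infinitely many homoclinics, and the entropy is positive unless its two branches coincide.
\end{theo}

Maximality of the action is needed. Take $H=\frac12y_1^2+V(x_1)+\frac12\nu(x_1)(x_2^2+y_2^2)$, where $V$ is negative between two nondegenerate maxima of height $0$. Let $\nu>0$ be monotone, with different constant values near the two maxima. Since $x_2^2+y_2^2$ is conserved, both branches of the orbit of smaller action leave $S_E$ through the other neck.

\begin{theo}\label{neg}
Under the assumptions of Theorem \ref{main}, $S_E$ carries infinitely many periodic orbits also for every $E<0$ sufficiently close to $0$.
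\end{theo}

Almost every trajectory that enters $S_E$ leaves it again, whatever the shape of $S_0$. One may therefore expect Theorem \ref{main} to hold for every singular subset. This is false.

\begin{theo}\label{counter}
There are a smooth $H:\R^4\to\R$, a singular subset $S_0$ homeomorphic to $S^3$ with one saddle-center, and energies $E_k\to0^+$, such that the Lyapunoff orbit in $H^{-1}(E_k)$ has no homoclinic orbit. The function $H$ is polynomial near the saddle-center. It can be taken arbitrarily $C^0$-close to an integrable Hamiltonian satisfying the assumptions of Theorem \ref{old}.
\end{theo}

We do not decide whether such an example can be real-analytic, or whether the exceptional energies can have positive measure. We make no claim about the level $E=0$.

\section{Applications}

\subsection{Potential wells}
Let $H=\frac12|y|^2+V(x)$ with $V:\R^2\to\R$ smooth. Let $\Omega$ be a bounded component of $\{V<0\}$. Assume that $\partial\Omega$ contains critical points of $V$, that all of them are nondegenerate saddles, and that $\Omega$ occupies one sector at each. The part of $H^{-1}(0)$ over $\overline\Omega$ is a singular subset $S_0$. The form $\lambda=y\cdot dx-\epsilon\,d(y\cdot\nabla V)$ satisfies
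$$\lambda(X_H)=|y|^2-\epsilon\,{\rm Hess}V(y,y)+\epsilon|\nabla V|^2.$$
Taking $\epsilon>0$ small, we see that $S_0$ has contact type.

\begin{theo}
For every such well, $S_E$ contains infinitely many periodic orbits for all small $E\neq0$. If the positive eigenvalue of ${\rm Hess}V$ is strictly smallest at one of the saddles, then its Lyapunoff orbit has infinitely many homoclinics for all small $E>0$.
\end{theo}

\subsection{The H\'enon-Heiles family}
The potential $\frac12(x_1^2+x_2^2)+bx_1^2x_2-\frac13x_2^3$ is treated in \cite{PS2} for $0<b<1$. For any $b>0$, the well around the origin opens at the energy $\min\{\frac16,\frac{3b+1}{24b^3}\}$. It has one, three or two saddles according as $b<1$, $b=1$ or $b>1$. Theorems \ref{main} and \ref{neg} apply at this energy for every $b>0$.

\section{Reduction to a Reeb flow}

Let $(Y,\lambda)$ be a contact $3$-manifold with Reeb field $X$ and Reeb flow $\phi_t$. Let $S\subset Y$ be a compact domain bounded by spheres $\Sigma_1,\dots,\Sigma_l$. Assume that each $\Sigma_i$ cuts off a component of $Y\setminus S$ with a single end $(-\infty,0]\times S^2$, on which $\lambda$ is translation invariant.

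\begin{definition}
We call $S$ a chamber if the following conditions hold.
\begin{itemize}
\item[(C1)] $\Sigma_i$ contains a hyperbolic orbit $P_i$ with positive multipliers and period $a_i$. The flow enters $S$ transversely through one hemisphere $U_i^{in}$ and leaves through the other, $U_i^{out}$. Backward orbits of $U_i^{in}$ and forward orbits of $U_i^{out}$ never return to $S$. They tend to infinity, uniformly on compact subsets of the hemispheres.
\item[(C2)] The local invariant manifolds cut a neighborhood of $P_i$ into four quadrants. The inner quadrant lies in $S$ and is bounded by branches $W_i^s$ and $W_i^u$. The two adjacent quadrants consist of trajectories crossing $U_i^{in}$ and $U_i^{out}$. Orbits other than $P_i$ through the closure of the fourth never meet $S$.
\item[(C3)] There are closed transverse disks $B_i^u,B_i^s\subset\inn S$ whose boundaries meet each orbit of $W_i^u$, respectively $W_i^s$, once. The backward flow carries $\inn B_i^u$ onto $U_i^{in}$, and the forward flow carries $\inn B_i^s$ onto $U_i^{out}$. The $2l$ half-tubes $\phi_{(-\infty,0]}(B_i^u)$ and $\phi_{[0,\infty)}(B_i^s)$ are pairwise disjoint. Those of index $i$ stay away from $P_m$ for $m\ne i$.
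\item[(C4)] All other simple periodic orbits have period greater than $a:=\max a_i$.
\end{itemize}
\end{definition}

By (C1), a bounded orbit that meets $\inn S$ stays in $\inn S$. The next theorem is proved in Sections \ref{tubes}--\ref{dyn}.

\begin{theo}\label{reeb}
The conclusions of Theorem \ref{main} hold for every chamber.
\end{theo}

To apply it we first adjust the primitive near the saddle-centers.

\begin{lem}\label{glue}
Let $S_0$ have contact type. Let $\lambda_0$ be a primitive of $\omega_0$ near $p=p_i$ with $\lambda_0(X_H)>0$ on $S_0\setminus\{p\}$. Then $\lambda$ can be chosen equal to $\lambda_0$ near $p$.
\end{lem}

\begin{proof}
Write $\lambda-\lambda_0=df$ with $f(p)=0$. Let $\gamma$ be a short arc formed by $p$ and pieces of its stable and unstable trajectories in $S_0$. The integral of $\lambda$ over each half of $\gamma$ is positive, and $f\to0$ at $p$. So there is a function $h$ near $\gamma$, equal to $f$ near $p$ and to $0$ near the ends of $\gamma$, with $X_Hh<\lambda(X_H)$ on $\gamma\setminus\{p\}$. This inequality then holds at all points of $S_0\setminus\{p\}$ near $\gamma$.

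Trajectories in $S_0$ that start near the first end of $\gamma$ follow $\gamma$ to the other end, or converge to $p$. Transport a cutoff function from a transversal at the first end along them. This gives $\chi$ with $0\le\chi\le1$, equal to $1$ near $\gamma$, and with $X_H\chi=0$ on $S_0$. Extend $\chi$ off $S_0$, keeping it equal to $1$ near $p$. Then $\lambda-d(\chi h)$ is the required form.
\end{proof}

\begin{prop}
For small $E>0$ the flow on $S_E$ is a time change of the flow in a chamber. Hence Theorem \ref{reeb} implies Theorem \ref{main}.
\end{prop}

\begin{proof}
Near $p_i$ replace $H(z)$ by $\delta^{-2}H(\delta z)$, with $\delta$ small and fixed. Then $H-Q=O(\delta|z|^3)$, where $Q$ is the quadratic part of \eqref{nf}. Choose $V(x_1)$ equal to $-\alpha^2x_1^2/2$ for $x_1\ge-1$, nondecreasing for $x_1\le0$, and constant for $x_1\le-2$. Let $\kappa(x_1)$ vanish for $x_1\le-1$ and equal $1$ for $x_1\ge-\frac12$. We form $Y$ by attaching abstractly, along $x_1=0$, the part $x_1\le0$ of the corresponding level of
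$$\tfrac12y_1^2+V(x_1)+\tfrac\nu2(x_2^2+y_2^2)+\kappa(x_1)(H-Q).$$
Put $\lambda_0=y_1dx_1+\frac12(y_2dx_2-x_2dy_2)$. Its value on the Hamiltonian field is $y_1^2+\frac\nu2(x_2^2+y_2^2)$, up to an error $O(\delta|z|^3)$ supported in $x_1\geq-1$. On small nonnegative levels this is at least $c\min(|z|^2,1)$ for $x_1\le 1$. By Lemma \ref{glue}, $\lambda_0$ extends to a contact form on $Y$ for small $E>0$. It is invariant under translations in $x_1$ on the ends.

After a further rescaling by $\sqrt E$, the Hamiltonian converges to $Q$ in $C^\infty_{loc}$. The local statements in (C1)--(C3) are explicit for $Q$, compare \cite{Co1}. They persist because the Lyapunoff orbit is hyperbolic and is the only bounded orbit in $Q^{-1}(1)$.

Trajectories that move away from the neck on the side $x_1<0$ enter a narrow cone around the unstable direction of $p_i$. This cone is forward invariant until $x_1=-1$. From there on $y_1<0$ and $\dot y_1\le0$, so $x_1\to-\infty$. The same holds in backward time. This proves (C1)--(C3).

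The only orbit staying in $|x_1|\le\frac12$ is $P_i$. Every other periodic orbit meets a region where the vector field and $\lambda(X_H)$ are bounded away from zero, uniformly in $E$. Its action is therefore bounded below, while $a_i\to0$. This gives (C4).
\end{proof}

\section{Tubes and the infinite twist}\label{tubes}

Let $D_i\subset\R^2$ be the closed round disk of area $a_i$. Let $\beta$ be the radial primitive of the area form $\omega$. Identify $B_i^u$ with $D_i$ preserving area, and slide it along the flow. We obtain an injective immersion
$$\iota:D_i\times\R\to Y,\qquad \iota^*\lambda=dt+\beta,$$
which extends, with the same formula, to an immersion over a slightly larger disk. Its image is the \emph{tube} $N_i^u$. We write $\inn N_i^u=\iota(\inn D_i\times\R)$; the rest of the tube is $W_i^u$. Define $N_i^s$ in the same way.

We place the sections $\Delta_i^u,\Delta_i^s=\{t=0\}$ inside the half-tubes of (C3). Then all sections are disjoint, and an orbit in $N_i^u\cap N_k^s$ meets $\Delta_i^u$ before $\Delta_k^s$. Distinct unstable tubes are disjoint, and so are distinct stable tubes.

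By Sternberg's theorem \cite{St,BLW}, the return map of $P_i$ has the form $(q,p)\mapsto(qe^{m(qp)},pe^{-m(qp)})$ in smooth symplectic coordinates, with $m(0)>0$. As in \cite[\S5]{PS2}, this gives coordinates $(\theta,I)\in\R/\Z\times(-\eta,\eta)$ on transverse annuli around $\partial\Delta_i^s$ and $\partial\Delta_i^u$. In them $d\lambda=dI\wedge d\theta$, and $I>0$ outside the section. The passage through the inner quadrant is
\begin{equation}\label{twist}
L_i(\theta,I)=(\theta+\Theta(I),I),\qquad \Theta(I)=c(I)\log(1/I)+c_1(I),\qquad I>0,
\end{equation}
with $c,c_1$ smooth and $c(0)\neq0$. The passage time $T$ satisfies $dT=L_i^*\lambda-\lambda$, so $T=\int(a_i+I)\Theta'dI+O(1)$. Since $T\to+\infty$ as $I\to 0$, we have $c(0)>0$ at every neck, and $T=O(\Theta)$.

Call a chamber \emph{reduced} if no tube is contained in the interior of another tube.

\begin{lem}
It suffices to prove Theorem \ref{reeb} for reduced chambers.
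\end{lem}

\begin{proof}
Suppose that $N_m^s\subset\inn N_i^u$; the other case is symmetric. Then $a_m<a_i$, so $P_m$ does not have maximal action. Transport the coordinates $(\theta,I)$ along the flow, and enlarge $B_m^s,B_m^u$ to disks $\hat B^s,\hat B^u$ bounded by circles $I=\eta'$. These disks and the trajectories joining their boundaries form a sphere. Discard the side containing $\Sigma_m$.

Fix an area preserving diffeomorphism $\hat B^s\to\hat B^u$ that is the identity in the coordinates $(\theta,I)$ for $I\ge0$. Compose it with the twist by a nonincreasing function of $I$ that equals $\Theta$ near $\eta'$ and is a constant integer for $I\le0$. Call the result $\tilde L$. Then $\tilde L^*\lambda-\lambda=d\tilde T$, where $\tilde T=T$ near the boundary. By monotonicity, $\tilde T\ge\min_{I=\eta'}T-C$ with $C$ independent of $\eta'$. So $\tilde T>0$ for small $\eta'$. Replace the discarded part by the flow box $\{0\le t\le\tilde T\}\subset\hat B^s\times\R$, with the form $dt+\lambda$ and with its top attached by $\tilde L$.

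For small $\eta'$, all backward orbits of $\hat B^s$ reach $U_i^{in}$ without meeting the modified region. Hence every orbit through the flow box is unbounded. We obtain a chamber with one neck fewer and the same orbits of maximal action. Its bounded orbits are orbits of the original flow, and the conclusions of the theorem concern only bounded orbits. Now repeat the construction.
\end{proof}

From now on the chamber is reduced.

\section{Filling the tubes with holomorphic disks}\label{disks}

Choose a $d\lambda$-compatible complex structure $J$ on $\xi=\ker\lambda$, translation invariant far out in the ends. Along each section we require that it project to the standard structure of the round disk. Extend $J$ to $\R\times Y$ by $J\partial_s=X$. By the \emph{area} of a curve we mean the integral of $d\lambda$.

Fix $N=N_i^u$ and $D=D_i$. Replacing $(\lambda,J)$ by $(-\lambda,-J)$ reverses time and keeps the holomorphic curves. So every statement below has a version for stable tubes.

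A \emph{leaf} is a pair of smooth functions $(s,t)$ on $D$, with $s=0$ on $\partial D$, whose graph $\{(s(z),\iota(z,t(z)))\}$ is $J$-holomorphic. Put $\lambda_t=dt+\beta$. Let $j=j_{z,t(z)}$ be the complex structure on $D$ obtained by projecting $J|_\xi$. The equation for a leaf is
\begin{equation}\label{cr}
ds=\lambda_t\circ j.
\end{equation}
By the choice of $J$, the pair $s=(|z|^2-a_i/\pi)/4$, $t=0$ is a leaf.

On any leaf $s$ is strictly subharmonic. Hence $s<0$ in the interior, and $\lambda_t>0$ along $\partial D$ by Hopf's lemma. It follows that
\begin{equation}\label{osc}
\max_{\partial D}t-\min_{\partial D}t\le a_i.
\end{equation}
For a $1$-form $\zeta$ write $|\zeta|^2=(\zeta\circ j)\wedge\zeta$. Then $ds\wedge\lambda_t=|\lambda_t|^2$, and Stokes' theorem gives
\begin{equation}\label{energy}
\int_De^s(|\lambda_t|^2+\omega)=a_i.
\end{equation}
Likewise, the Hofer energy of a leaf is at most $a_i$.

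\begin{lem}\label{local}
The leaves near a given one form a smooth one-parameter family, along which the derivative of $t$ vanishes nowhere on $D$. This family persists under small perturbations of $\iota$.
\end{lem}

\begin{proof}
In a conformal coordinate, the linearization of \eqref{cr} for $w=\dot s+i\dot t$ is $\bar\partial w+A\,{\rm Im}\,w=0$, with $w\in i\R$ on the boundary. This problem has Maslov index $0$. So it is surjective, and its kernel is spanned by a nowhere vanishing $w$ \cite[Appendix C]{MS}. We may assume $\dot t>0$ on $\partial D$. For real $c$, the function $w-c$ solves the same equation and has winding number $0$ along $\partial D$. By the similarity principle it has no zeros. Hence $\dot t>0$ on $D$. The implicit function theorem gives the rest.
\end{proof}

Let $(s_\tau,t_\tau)$ be the maximal family through the leaf $t=0$, parametrized by the value $\tau$ of $t$ at a fixed boundary point. Then $\partial_\tau t_\tau>0$, and $\tau$ is a smooth function on the part of $N$ swept by the leaves.

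\begin{lem}\label{barrier}
Let $\Pi\subset Y$ be the projection of a holomorphic curve, transverse to $X$. On the part of $\Pi$ swept by the interiors of the leaves, no regular level of $\tau$ contains a closed curve.
\end{lem}

\begin{proof}
Near such a curve, the leaf and the given holomorphic curve are locally graphs $(s_1,t_1)$ and $(s_2,t_2)$. Along it $t_1=t_2$ and $d(t_1-t_2)\neq0$. By \eqref{cr}, $d(s_1-s_2)=d(t_1-t_2)\circ j$ there. So $s_1-s_2$ is strictly monotone along a closed curve, which is impossible.
\end{proof}

The next estimate says that the leaves can stop advancing only where $s\to-\infty$.

\begin{lem}\label{progress}
Suppose that the family is defined for all $\tau\ge0$. Let $Z\subset D$ be the set where $t_\tau$ stays bounded as $\tau\to+\infty$. Then $s_\tau\to-\infty$ in measure on $Z$. The same holds for $\tau\to-\infty$.
\end{lem}

\begin{proof}
Let $(s,t)$ and $(\tilde s,\tilde t)$ be the leaves with parameters $\tau$ and $\tau\pm(1+2a)$, with complex structures $j$ and $\tilde j$. Put $g=|\tilde t-t|>0$ and $f=\max(-\log g,0)$. By \eqref{osc}, $g\ge1$ on $\partial D$. By \eqref{cr}, the form
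$$dg\circ\tilde j\pm\lambda_t\circ(\tilde j-j)$$
is exact. On $\{g<1\}$ the structures $j,\tilde j$ are uniformly comparable and $|\tilde j-j|\le Cg$. Here $C$ depends only on $(Y,\lambda,J)$, since $Y$ is compact up to translations.

Take the wedge product of this form with the differential of $e^s\max(1/g-1,0)$. The integral over $D$ vanishes, and we get
$$\int e^s|df|^2\le C\int e^s\left(|df||\lambda_t|+|\lambda_t|^2\right).$$
By \eqref{energy}, $\int e^s|df|^2\le C'$. Next, $\int d(fe^s\lambda_t)=0$ gives
$$\int fe^s(|\lambda_t|^2+\omega)=-\int e^sdf\wedge\lambda_t\le\sqrt{C'a}.$$
On $Z$ we have $g\to0$, hence $f\to\infty$, pointwise. Therefore the area of $Z\cap\{s_\tau\ge-K\}$ tends to $0$ for every $K$.
\end{proof}

We recall the bubbling-off analysis of \cite{Ho,HWZ1,HWZ3,BEHWZ}. Let $u_n:\D\to\R\times Y$ be conformal parametrizations of leaves $(s_n,t_n)$. For a subsequence, the gradients are locally bounded in $\inn\D$ off a finite set $\Gamma$, and they blow up at each point of $\Gamma$. If $\Gamma\ne\emptyset$, the following holds.
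\begin{itemize}
\item On $\inn\D\setminus\Gamma$ the maps converge to a curve $v$ with negative punctures at $\Gamma$.
\item A finite tree of punctured spheres is attached at each point of $\Gamma$. Each sphere has one positive puncture, which matches a negative puncture of its parent. The terminal spheres are planes. Spheres of zero area have at least two negative punctures.
\item All asymptotic orbits have period at most $a_i$. By (C4) they cover orbits $P_m$, and so they are nondegenerate.
\item The annuli joining consecutive components stay near the common asymptotic orbit and carry no area in the limit.
\end{itemize}
The ends of $Y$ do not affect these statements. A bubble escaping into an end could be translated back, and would give a periodic orbit there of period at most $a$.

We add two observations. First, by Green's formula the $\R$-component of $u_n(0)$ is $\frac1{2\pi}\int_\D\log|\zeta|\,u_n^*d\lambda$. If it tends to $-\infty$, then $0\in\Gamma$.

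Second, every component of positive area is transverse to $X$. Indeed, the $\xi$-part of its derivative solves a linear Cauchy-Riemann equation \cite{HWZ2} and is a limit of nowhere vanishing sections. Near such a component the leaves converge as graphs in flow boxes. Hence it lies in $\inn N$, it projects injectively onto an open subset of $D$, and $t_n$ converges there. On the projection of a plane we have $s_n\to-\infty$, because the $\R$-component of a plane is unbounded above while $s_n\le0$.

\begin{lem}\label{bubble}
Suppose that $\tau_n\ge0$ and $\Gamma\ne\emptyset$. Then $\Gamma$ is one point, the tree is a single plane asymptotic to some $P_m$, and $v$ takes values in $\R\times P_m$. The plane lies in $\inn N_m^s$, and the interiors of the leaves of $N$ cover $\inn\Delta_m^s$.
\end{lem}

\begin{proof}
By (C2) and (C3), points of $\iota(D\times[0,\infty))$ close to $P_m$ lie on the local branch $W_m^s$ or in the two quadrants next to it. The backward flow projects them to the annulus around $\partial\Delta_m^s$. This projection $\pi$ preserves integrals of $\lambda$ over loops, and it sends points near $P_m$ to points near $\partial\Delta_m^s$. It is injective on each leaf, because a leaf meets each orbit at most once.

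Consequently, a simple loop in a leaf that lies close to $P_m$ winds at most once along $P_m$. So all asymptotic orbits are simple. A component of zero area lies in some $\R\times P_m$. It cannot have two negative punctures, as we see from a simple loop around both. Thus all spheres in the trees have positive area.

Let $\Pi$ be the projection to $Y$ of one of the planes, asymptotic to $P_m$. Large circles in $\Pi$ are mapped by $\pi$ to disjoint simple closed curves. These converge to $\partial\Delta_m^s$ and enclose areas increasing to $a_m$. Hence they lie in $\inn\Delta_m^s$ and fill a collar of its boundary.

Fix such a circle $\gamma$, very close to $P_m$. It bounds a disk $\Pi'\subset\Pi$, and $\pi(\gamma)$ bounds a disk $\Delta'\subset\Delta_m^s$. By Lemma \ref{local}, the tube $N_m^s$ has leaves with parameters $\sigma$ near $0$. For small $c>0$, let $A\subset\Pi'$ consist of the points on orbits through $\Delta'$ that lie on or after the stable leaf $\sigma=c$. The set $A$ is closed by (C1), and it contains a neighborhood of $\gamma$ in $\Pi'$. The orbits through $\partial\Delta'$ meet $\Pi$ only in $\gamma$. So the boundary of $A$ in $\Pi'$ lies in a compact subset of the level $\sigma=c$, which for regular $c$ is a union of closed curves. By Lemma \ref{barrier} it is empty, and $A=\Pi'$.

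Thus $\Pi\subset\inn N_m^s$, and every orbit through $\inn\Delta_m^s$ meets $\Pi$ at a later time. Along such an orbit the leaves of $N$ advance from $\Delta_i^u$ towards $\Pi$. So they cover $\inn\Delta_m^s$.

Suppose that the parent of $\Pi$ has positive area. Small circles around its negative puncture project to disjoint simple closed curves. These converge to $\partial\Delta_m^s$ and enclose areas decreasing to $a_m$, so they lie outside $\Delta_m^s$. For large $n$, the annulus of $u_n$ that joins the parent to $\Pi$ therefore projects onto a neighborhood of $\partial\Delta_m^s$. Then $N_m^s\subset\inn N$, which is excluded. So the parent is $v$, it has zero area, and it has just one puncture.
\end{proof}

\begin{prop}\label{family}
The leaves exist for all $\tau\in\R$. Moreover:
\begin{itemize}
\item[(i)] For almost every $z\in D$, as $\tau\to-\infty$, $t_\tau(z)$ has a finite limit and $\liminf s_\tau(z)=-\infty$.
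\item[(ii)] For each $k$, either the interiors of the leaves cover $\inn\Delta_k^s$, or $t_\tau(z)\to+\infty$ as $\tau\to+\infty$ for almost every $z$ whose orbit lies in $N_k^s$.
\end{itemize}
\end{prop}

\begin{proof}
Leaves with $\tau\le0$ stay away from $P_m$ for $m\neq i$. If they bubble, the plane is therefore asymptotic to $P_i$ and takes all the area $a_i$. Together with Lemma \ref{bubble}, this shows that for either sign of $\tau$, $\Gamma\ne\emptyset$ implies that $v$ takes values in some $\R\times P_m$.

Let $\tau_n$ have a finite limit. By \eqref{osc}, the boundaries stay in a compact annulus of $W_i^u$. Suppose that $\min s_n\to-\infty$, and center $u_n$ at a minimum, so that $0\in\Gamma$. Take a point of $\partial\D$ that is not an atom of the limit of the area measures. The gradients are bounded near it. Otherwise rescaling gives a nonconstant plane or half-plane of zero area and bounded gradient. In the cylinder over an orbit this is an affine function $s+it$ (use reflection for a half-plane), so its energy would be infinite. Hence $u_n$ converges up to the boundary near that point, and $v$ takes a value in $W_i^u$. This contradicts $W_i^u\cap P_m=\emptyset$.

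So $s_n$ is bounded, and the leaves stay in a compact set by \eqref{energy} and the monotonicity lemma. There are no holomorphic spheres. Every nonconstant disk with boundary on $\{0\}\times W_i^u$ has area a positive multiple of $a_i$. By Gromov compactness, the $u_n$ converge smoothly after reparametrization. The $\xi$-part of the derivative of the limit is a nonzero solution of a linear Cauchy-Riemann problem of Maslov index $0$, so it vanishes nowhere. Thus the limit is transverse to $X$, and it differs from the nearby leaves by a shift along the flow. It is a leaf, and Lemma \ref{local} continues the family.

(i) Suppose that $s_{\tau_n}$ is uniformly bounded for some $\tau_n\to-\infty$. The boundaries converge to $P_i$, so these leaves stay in a compact set. By (C1), $t_\tau(z)$ is bounded below for each $z\in\inn D$. This contradicts Lemma \ref{progress}. Hence a plane of area $a_i$ bubbles off, and (i) holds on its projection.

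(ii) Suppose that $t_\tau$ stays bounded on a set $Z$ of positive area whose orbits lie in $N_k^s$. By Lemma \ref{progress} there are $\tau_n\to\infty$ and sets $Z_n\subset Z$, of at least half its area, on which $s_n\le-n$. For large $n$, every unit ball of the Poincar\'e metric of the leaf centered in $Z_n$ has $\omega$-area at least $\frac12\min a_m$. Indeed, centering $u_n$ at such points gives $0\in\Gamma$. So $Z_n$ is covered by a bounded number of balls of radius $2$ centered in $Z_n$, and one of them contains a definite area of $Z_n$. Center $u_n$ there. By Lemma \ref{bubble}, all but $o(1)$ of the area of this ball lies in the projection of a plane in some $N_m^s$. Hence $m=k$, and the leaves cover $\inn\Delta_k^s$.
\end{proof}

\section{Intersections of the invariant manifolds}

We say that $N_i^u$ and $N_k^s$ \emph{overlap} if their interiors meet. We say that $W_i^u$ \emph{crosses} $W_k^s$ if the flow, with a continuous time, carries some compact arc of $\partial\Delta_i^u$ into the annulus around $\partial\Delta_k^s$, so that $I$ has opposite signs at the two ends. In that case $W_i^u$ meets $\inn N_k^s$. Using a nearby arc in $\inn\Delta_i^u$, we see that $W_k^s$ also meets $\inn N_i^u$.

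\begin{prop}\label{pair}
If $N_i^u$ and $N_k^s$ overlap, then one of the following holds:
\begin{itemize}
\item[(a)] $W_i^u=W_k^s$, and the flow carries $\Delta_i^u$ diffeomorphically onto $\Delta_k^s$;
\item[(b)] $W_i^u$ crosses $W_k^s$;
\item[(c)] $a_k<a_i$, and $W_k^s$ meets $\inn N_i^u$;
\item[(d)] $a_i<a_k$, and $W_i^u$ meets $\inn N_k^s$.
\end{itemize}
\end{prop}

We first treat nested tubes.

\begin{lem}\label{nested}
If the interiors of the leaves of $N_i^u$ cover $\inn\Delta_k^s$, then (a) or (c) holds.
\end{lem}

\begin{proof}
Suppose first that a point of $\partial\Delta_k^s$ lies in $\inn N_i^u$. Enlarge $\inn\Delta_k^s$ near this point to a star-shaped domain $\Delta^+\subset\inn N_i^u$ of area $b\in(a_k,2a_k)$. If the enlargement is small, the flow box $\Delta^+\times(0,b)$ is embedded. So it embeds in $D_i\times\R$, preserving $dt+\beta$.

Pass to the negative halves of the symplectizations. Put $\rho=e^s\in(0,1)$ and $w=\sqrt\rho\,z$, so that $e^s(dt+\beta(z))=\rho\,dt+\beta(w)$. We obtain a symplectic embedding
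$$\{w\in\sqrt\rho\,\Delta^+,\ 0<\rho<1,\ 0<t<b\}\hookrightarrow D_i\times\R^2.$$
The domain contains a symplectic ball of any capacity $b'<b$. To see this, let $\epsilon=(b-b')/2$. Embed the disk of area $b'$ in each of the two planes, preserving area, so that its concentric disk of area $A$ goes into $\sqrt{(A+\epsilon)/b}\,\Delta^+$ and into $\{1-\rho<(A+\epsilon)/b\}\subset(0,1)\times(0,b)$, respectively \cite[\S3.1]{Sc}. The product of the two maps embeds the ball. Gromov's nonsqueezing theorem \cite{Gr} gives $b\le a_i$, so (c) holds.

Now suppose that $W_k^s$ misses $\inn N_i^u$. Consider $G=\iota^{-1}:\inn\Delta_k^s\to D_i\times\R$. By Lemma \ref{barrier} and Sard's theorem, the positive function $\tau$ is not proper on $\inn\Delta_k^s$. So $G(z_n)$ is bounded for some sequence $z_n\to z\in\partial\Delta_k^s$. Whenever this happens, $G$ extends smoothly across $z$: by uniqueness of lifts, it agrees near $z$ with a local inverse of the immersion $\iota$.

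Let $\gamma$ be a component of the set of boundary points across which $G$ extends. By assumption $G(\gamma)\subset\partial D_i\times\R$, and $G(\gamma)$ projects injectively to $\partial D_i$. Since $dt=\lambda-\beta$, the variation of $t$ along $\gamma$ is at most $a_k+a_i$. So $G$ extends across the endpoints of $\gamma$, and $\gamma$ is the whole circle. The projection $\Delta_k^s\to D_i$ is now an injective local diffeomorphism taking boundary to boundary. This gives (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pair}]
By Lemma \ref{nested} and its time reverse, we may assume that the second alternative of Proposition \ref{family}(ii) holds for both tubes. Choose an orbit in the overlap on which all the almost everywhere statements hold, and parametrize it by time $r$.

The unstable leaves meet the cylinder over this orbit in the graph of a continuous function $s^u$ on $(r_-,\infty)$, with $\liminf_{r\to r_-}s^u=-\infty$. The stable leaves give a continuous function $s^s$ on $(-\infty,r_+)$, with $\liminf_{r\to r_+}s^s=-\infty$. We have $r_-<r_+$, because the orbit meets $\Delta_i^u$ before $\Delta_k^s$. So $s^u-s^s$ vanishes somewhere. Thus an unstable leaf $\tau_1$ and a stable leaf $\sigma_1$ meet at an interior point in $\R\times Y$. If the intersection is not isolated, then the two leaves coincide by unique continuation, and (a) holds.

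Assume that it is isolated and that (b) fails. Let $R$ be a compact rectangle of parameters $(\tau,\sigma)$ containing $(0,0)$ and $(\tau_1,\sigma_1)$. By \eqref{osc} there is $T$ such that boundaries of leaves with parameters in $R$ can meet only on orbits that go from $\partial\Delta_i^u$ to $\partial\Delta_k^s$ in time less than $T-1$.

Let $\mathcal C$ be the $1$-manifold of points of $\partial D_i\times\R$ that $\iota$ maps into the annulus around $\partial\Delta_k^s$. The zeros of $I$ on $\mathcal C$ project injectively to $\partial D_i$. If $I$ took both signs on a component of $\mathcal C$, then a short extension of a suitable interval of zeros (possibly a point) would give a crossing. So there is a locally constant sign $e$ on $\mathcal C$ with $eI\ge0$.

At a zero, the derivative of $I$ along $\mathcal C$ vanishes. Hence the derivative of $I$, transported by the flow, in the direction normal to $\partial D_i$ does not. The zeros with $|t|\le T$ form a compact set. A partition of unity gives a normal vector field along $\partial D_i$ that increases $eI$ at all of them. Move $\partial D_i$ slightly along this field. Then no orbit joins the new boundary to $\partial\Delta_k^s$ in time $|t|\le T$.

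By Lemma \ref{local}, the unstable leaves in the given compact range persist for the perturbed tube. Consider the set of $(\tau,\sigma)\in R$ for which the perturbed unstable leaf meets the stable leaf. It is closed. The boundaries are disjoint and lie in $s=0$, while the interiors lie in $s<0$. So all intersections are interior and isolated, and the set is open by positivity of intersections. For the same reason it contains $(\tau_1,\sigma_1)$. It does not contain $(0,0)$, since the sections are disjoint. This contradicts the connectedness of $R$.
\end{proof}

\section{Entropy and growth of periodic orbits}\label{dyn}

We now prove Theorem \ref{reeb}. Relation (a) arranges the necks into cycles and maximal open chains, which we call \emph{blocks}. A single neck may be a block. The action is constant on each block.

Compose the maps \eqref{twist} with the transitions given by (a). For each block we obtain a passage map $\Lambda=(\Lambda_1,\Lambda_2)$, from the annulus at its first stable section to the annulus at its last unstable section. It is defined for small $I>0$. All the twists have the same sign. So, lifting $\theta$ to $\R$, we have
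\begin{equation}\label{block}
\Lambda_2(\theta,I)\asymp I,\qquad \Lambda_1(\theta,I)-\theta\asymp\log(1/I).
\end{equation}
The passage time is $O(\log(1/I))$. Let $P^1,\dots,P^r$ be the block of the given orbit of maximal action.

\subsection{Open chains}

\begin{lem}
If this block is an open chain, then $W^u(P^r)$ crosses $W^s(P^1)$.
\end{lem}

\begin{proof}
Form a directed graph whose vertices are the open chains. Draw an edge $b\to b'$ if the last unstable tube of $b$ overlaps the first stable tube of $b'$, and weight it by the area of the overlap. Since $S$ has finite volume, almost every orbit that enters $S$ leaves it, and conversely. So the incoming weights at a vertex add up to its action, and so do the outgoing ones. Hence every vertex lies on a directed cycle.

Take a shortest cycle through our block $b_0$. Suppose that it has other vertices, and let $b\neq b_0$ have the least action among them. Let $b'\to b\to b''$ be the adjacent edges. By Proposition \ref{pair}, the first stable branch of $b$ meets the interior of the last unstable tube of $b'$. Likewise, the last unstable branch of $b$ meets the interior of the first stable tube of $b''$.

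The tube of $b'$ thus contains a segment $\{\theta_0\}\times(0,\eta')$ in its interior. By \eqref{block}, the image of this segment under $\Lambda$ accumulates on the whole circle $I=0$. So it meets the interior of the tube of $b''$. Hence $b'\to b''$ is an edge, and the cycle was not shortest.

Therefore $b_0\to b_0$ is an edge. The two actions are equal and (a) fails, so (b) holds.
\end{proof}

A topological crossing is known to produce a horseshoe \cite{BW}, and the use of the twist goes back to Conley \cite{Co2}. We give the short argument in our setting.

Thicken the crossing arc to a rectangle $R=[\theta_0,\theta_1]\times[0,\eta']$, where $\theta_1-\theta_0<1$. The flow defines a map $g=(g_1,g_2)$ from $R$ to the lifted stable annulus. For some $I_+>0$, we have $g_2<0$ on one vertical side and $g_2>I_+$ on the other. We may assume that $\Lambda_2<\eta'$ for $I\le I_+$. For each large $n$, \eqref{block} gives $I_n\in(0,I_+)$ with
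$$\Lambda_1(\theta,I_+)-n<\theta_0,\qquad \Lambda_1(\theta,I_n)-n>\theta_1\qquad\text{for all }\theta\in g_1(R).$$
Let $\bar g$ be $g$ with its second component truncated to $[I_n,I_+]$, and put $F_n=\Lambda\circ\bar g-(n,0)$. This continuous map sends $R$ into $\R\times(0,\eta')$, and it sends the two vertical sides to opposite sides of $R$. On the compact set $K_n=F_n^{-1}(R)$ the truncation is inactive. So $F_n$ is given there by following the flow for a bounded time. The sets $K_n$ are pairwise disjoint.

By the Poincar\'e-Miranda theorem, every periodic sequence $n_j\in\{n,n+1\}$ is realized by a periodic sequence $z_{j+1}=F_{n_j}(z_j)$ in $R$, of the same period. So the map has a compact invariant set with the full $2$-shift as a factor. Its suspension maps to the flow with boundedly many preimages, since $R$ is a compact transversal. This proves (iii), and hence (ii).

The bottom side of $R$ lies in $W^u(P^r)$. It contains a subarc that $F_n$ maps across $R$, and $g_2\circ F_n$ vanishes at some point of this subarc. That point lies in $K_n\cap W^s(P^1)$. Different $n$ give different orbits, which proves (i).

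\subsection{Cycles}

If the block is a cycle, then $W^u(P^r)=W^s(P^1)$ and only (ii) needs proof. The return map near the cycle is a composition of $r$ maps $g\circ L$. Here $L$ is as in \eqref{twist}, and $g$ is a smooth area preserving map that preserves the circle $I=0$ and each of its sides. Each factor is exact. For small $I>0$ it is a monotone twist map, since
$$\partial_I(g_1\circ L)=\Theta'(I)\,\partial_\theta g_1+O(1)<0.$$

Fix a small $I_+$ and let $I_-\ll I_+$. By extending generating functions \cite{MF}, extend each factor from $I_-\le I\le I_+$ to an exact monotone twist map of $\R/\Z\times\R$ with infinite twist at the ends. For every rational $p/q$, the composition has a periodic orbit of type $(p,q)$ all of whose steps satisfy $|\theta_{n+1}-\theta_n-p/q|<1$; see \cite{Ma}.

Suppose that one of the intermediate points of a step has $I\ge I_+$. Then all of them have $I\ge I_+/C$. By the twist condition the step is at most a constant $K-1$, independent of $I_-$. Similarly, if one has $I\le I_-$, the step exceeds a bound that tends to infinity as $I_-\to0$.

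Given $p/q\ge K$, we can therefore choose $I_-$ so that the orbit stays in $I_-<I<I_+$. It is then an orbit of the flow, with period at most $C'p$. Distinct fractions give distinct orbits. The number of reduced fractions with $Kq\le p\le T/C'$ is at least $cT^2$. This completes the proofs of Theorems \ref{reeb} and \ref{main}.

\section{Periodic orbits below the critical value}

We prove Theorem \ref{neg}. Apply Lemma \ref{glue} with $\lambda_0=y_1dx_1+\frac12(y_2dx_2-x_2dy_2)+d(x_1y_1)$. Then $\lambda_0(X_H)$ is positive definite near $p_i$. So a fixed primitive $\lambda$ is a contact form on $S_E$ for all small $E<0$. No orbit in $S_E$ stays near a saddle-center, so the actions of periodic orbits have a positive lower bound independent of $E$.

\begin{lem}\label{vol}
As $E\to0^-$, the contact volume satisfies
$${\rm vol}(E):=\int_{S_E}\lambda\wedge d\lambda=v_0+v_1E+cE^2\log(1/|E|)+O(E^2),\qquad c>0.$$
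\end{lem}

\begin{proof}
By Stokes' theorem, ${\rm vol}'(E)=\int_{S_E}\omega_0^2/dH$. The part away from the saddle-centers is smooth in $E$. Near $p_i$ take Morse coordinates with $H=|w|^2-u^2$, where $w\in\R^3$ and $u>0$ on $S_E$. The local part is
$$\int\frac{\rho(u,w)}{2u}\,dw,\qquad u=\sqrt{|w|^2-E},$$
with $\rho$ smooth, compactly supported and $\rho(0)>0$. Replacing $\rho$ by $\rho(0)$ near $w=0$ changes this by a Lipschitz function of $E$, because $|w|^{-2}$ is locally integrable. A radial integration then gives ${\rm const}+\frac\pi2\rho(0)E\log(1/|E|)+O(E)$. These logarithmic terms have the same sign at all the $p_i$.
\end{proof}

The contact structure is trivialized by the quaternionic frame. We measure rotation numbers of closed orbits, possibly multiply covered, in this frame.

\begin{lem}\label{index}
Consider closed orbits in $S_E$, for small $E\le0$, whose actions and rotation numbers are bounded. Their Hamiltonian periods are bounded.
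\end{lem}

\begin{proof}
The rotation number is the value, on the linearized Hamiltonian flow, of the continuous homogeneous Maslov quasimorphism of $\widetilde{Sp}(4,\R)$. At $p_i$ its value for time $T$ is $\nu_iT/2\pi$. Fix $T$ so that all these values exceed the defect by more than $1$. The same then holds for segments of duration $T$ starting near some $p_i$. Cut the orbit into segments of duration $T$. Each of the remaining segments has bounded value and carries a definite action, so their number is bounded. Hence the rotation number tends to infinity with the period.
\end{proof}

Suppose that $S_{E_k}$ has finitely many periodic orbits for a sequence $E_k\to0^-$. A Reeb flow on a closed connected $3$-manifold with $c_1(\xi)$ torsion has two or infinitely many simple periodic orbits \cite{CHHL2}. So there are exactly two, $\gamma_1$ and $\gamma_2$, with actions $T_1$ and $T_2$. By \cite[\S1.1]{CHHL1}, $S_{E_k}$ is a lens space, and both orbits are irrationally elliptic with self-linking number $-1/p$, where $p=|\pi_1|$. Moreover
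\begin{equation}\label{two}
{\rm vol}(E_k)=pT_1T_2=T_1^2/\varphi_1=T_2^2/\varphi_2,
\end{equation}
where $\varphi_j$ is the rotation number in the rational Seifert framing.

Thus the actions and the rotation numbers are bounded. By Lemma \ref{index}, a subsequence of these orbits converges to closed orbits in $S_0\setminus\{p_1,\dots,p_l\}$, and $T_1/T_2\to\varrho\in(0,\infty)$.

If $\varrho$ is irrational, the limit orbits are nondegenerate by \eqref{two}. They continue smoothly in $E$. So ${\rm vol}(E_k)=pT_1(E_k)T_2(E_k)$ with $T_1,T_2$ smooth near $0$. This contradicts Lemma \ref{vol}.

If $\varrho=n/m$, we adapt an argument of Cristofaro-Gardiner and Mazzucchelli \cite{CM}. We use embedded contact homology in the class $0$; see \cite{Hu} and \cite[\S2]{CHHL1}. Its generators are the null-homologous products $\gamma_1^{m_1}\gamma_2^{m_2}$, and its differential vanishes. For a lens space it is a single tower, in which the $U$-map sends each generator to the preceding one in the order of action. So for generic $J$, consecutive generators are joined by a holomorphic current through any generic point.

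The generators $\gamma_1^{pm}$ and $\gamma_2^{pn}$ have actions bounded by some $L$, and their difference tends to $0$. Fix a regular point $z\in S_0$, and choose almost complex structures that converge away from the $p_i$. We obtain currents $C_k$ through points converging to $(0,z)$, with
$$\int_{C_k}d\lambda\to0,\qquad\int_{C_k\cap\{|s|\le1\}}ds\wedge\lambda\le2L.$$
By local compactness of holomorphic currents \cite{Hu}, a subsequence converges in $(-1,1)\times(S_0\setminus\{p_1,\dots,p_l\})$ to a union of strips over orbits. One of them contains $(0,z)$. So the orbit of $z$ has $\lambda$-length at most $L$. It is either closed, or one of the finitely many orbits joining saddle-centers.

The closed orbits therefore fill a connected open set, and they have a common Reeb period \cite{Wa}. The rotation number over this period is an integer that varies continuously, so it is constant. But the Hamiltonian period is unbounded on orbits passing close to $p_1$. This contradicts Lemma \ref{index} and proves Theorem \ref{neg}.

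\section{A system without homoclinics}

We use rotationally symmetric plugs in the spirit of \cite{Wi,Ci}. For another use of slow regions to produce large shears, see \cite{GMPR}. The difficulty here is that one smooth Hamiltonian must produce prescribed discontinuous shears on infinitely many levels.

\subsection{A planar construction}

Let $f(x,z)$ be smooth, with $f_x\ge0$ and $f=x$ outside a compact set. Consider the flow $\dot z=f_x$, $\dot x=-f_z$. Every level of $f$ is connected. So the trajectory coming from $z=-\infty$ on the level $c$ reaches $z=+\infty$ if and only if $c$ is a regular value. In that case let $\T(c)$ be its delay compared with the flow of $f=x$. If $f_x>0$ on the level, so that nearby levels are graphs $x=x(c,z)$, then
\begin{equation}\label{delay}
\T(c)=\int\Big(\frac1{f_x}-1\Big)dz=\frac d{dc}\int\big(x(c,z)-c\big)\,dz.
\end{equation}

\begin{lem}\label{planar}
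Let $g$ be an odd function whose restriction to $(0,\infty)$ extends smoothly to $[0,\infty)$. Let $r_k>0$ decrease fast enough, and put $E_k=r_k^2/2$. Then there is $f$ as above, with $f-x$ supported in a given small square around $0$, such that each $E_k$ is a critical value and
\begin{equation}\label{match}
\T(E_k-p)-\T(E_k+p)=r_k\,g(p/r_k)
\end{equation}
whenever $|p|\le4r_k$ and both $E_k\pm p$ are regular values.
\end{lem}

\begin{proof}
A \emph{cell} is a rectangle on which the function has the form $c+\sigma(x-x_0)$, where $(x_0,z_0)$ is its center. We call $c$ its value and $\sigma>0$ its slope. We construct functions $f_k$, each with $2^k$ disjoint congruent cells of a common slope. Every cell carries a sign. Exactly one cell, the principal one, has value $0$, and its sign is $+$. Also $\partial_xf_k>0$ on the zero level. We start with $f_0=x$ and one cell.

To obtain $f_{k+1}$ we describe a new function $F$ on the principal cell, in coordinates centered there. On a cell of value $c$ and sign $e$ we then use $c+eF(e(x-x_0),z-z_0)$. If $F$ adds $d(h)$ to the delay on the level $h$, this copy adds $d(e(h-c))$. Write $r=r_k$ and $E=E_k$.

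\emph{Step 1: slowing down.} Take the rectangle of half size centered on the line $f_k=E$, with affine coordinates $(\xi,\zeta)\in[-1,1]^2$. There $f_k=E+\rho\xi$, with $\rho$ independent of $r$. Fix a function $\Phi$ that is odd in $\xi$, equals $\xi$ near the boundary and vanishes on $[-\frac12,\frac12]^2$. We require $\Phi_\xi\ge0$, with strict inequality where $\Phi\ne0$. Replace $f_k$ by
$$E+(\rho-10r)\Phi+10r\xi.$$
On the central square this equals $E+10r\xi$, and the added delay is even about $E$. The copies in the other cells add delays that are smooth near $0$, uniformly as $r\to0$, because those cells have nonzero values. Thus $\T(E+5rv)-\T(E-5rv)$ is now $O(r)$ in every $C^m$ norm on $|v|\le1$.

\emph{Step 2: prescribing the odd part.} On the upper half of the central square take new affine coordinates $(\xi,\zeta)\in[-1,1]^2$, so that the function is $E+5r\xi$. Fix a function $\Psi$ that is odd in $\xi$, equals $\xi$ near the boundary, and has $\Psi_\xi>0$ for $\xi\neq0$. We require that $\Psi=\psi(\xi)$ for $|\zeta|\le\frac12$, with $\psi$ flat at $0$. Replace the function by $E+5r\Psi$. Then $E$ is a critical value, and the added delay is again even about $E$.

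Now compose with the inverse of the map
$$(\xi,\zeta)\mapsto\big(\xi+\chi(\zeta)B(\psi(\xi)),\zeta\big).$$
Here $\chi$ is a bump function in $|\zeta|<\frac12$ with integral $1$. The function $B$ is continuous, vanishes for $v\le0$ and near $v=1$, and is smooth on $[0,1]$. Since $\psi$ is flat, $B\circ\psi$ is smooth. By \eqref{delay}, $\T(E+5rv)$ changes by $\kappa B'(v)/5r$, where $dx\,dz=\kappa\,d\xi\,d\zeta$. So \eqref{match} prescribes $B'$ on $(0,\frac45]$, and we can take $B=O(r^2)$ in every $C^m([0,1])$. For small $r$ the map is a diffeomorphism. The copies of this step in the other cells do not affect levels near $0$.

\emph{Step 3: new cells.} In the lower half of the central square choose two congruent cells, one above the other. One has value $0$ and sign $+$, and the other has value $2E$ and sign $-$. Since $E\ll r$, their size can be fixed independently of $r$. In a cell of value $c\ne0$ and sign $e$, their copies have values $c$ and $c+2eE$, and get the signs $e$ and $-e$. For small $r$ these values and the new critical values $c+eE$ are nonzero. This completes the induction step.

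The sizes of all cells are fixed in advance. Step 1 changes $f_k$ by $O(r_{k-1})$ in $C^k$, because the slope of the cells is proportional to $r_{k-1}$. Step 2 changes it by $O(r_k)$. The constants depend only on $k$, once $r_k$ is small. So $f_k$ converges in $C^\infty$ to a function $f$, provided that $r_k$ decreases fast enough.

Later changes in the two new cells of the principal cell are mirror images of each other. Together they add a delay that is even about $E_k$. Later changes in all other cells concern levels outside $[E_k-4r_k,E_k+4r_k]$. So \eqref{match} holds for all $f_j$ with $j>k$.

Finally, a level that meets cells of every generation contains a limit point of nested cells, and there $df=0$. So each regular level of $f$ is affected by only finitely many steps, and \eqref{match} holds for $f$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Start with
$$H_0=\tfrac12y_1^2-\tfrac12x_1^2+\tfrac13x_1^3+\tfrac12(x_2^2+y_2^2).$$
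Its singular subset in $x_1\ge0$ is a strictly convex sphere \cite[\S3.3]{PS2}. Around the point $x_1=\frac32$ of the homoclinic loop take a small symplectic flow box, with
$$H_0=u,\qquad\omega_0=du\wedge dz+dw_2\wedge dw_1,\qquad|w|^2=x_2^2+y_2^2.$$
On the level $E=r^2/2$, the inner unstable branch of the Lyapunoff orbit enters the box along the circle $|w|=r$. Every trajectory that leaves the box with $|w|<r$ crosses the neck and escapes to $x_1=-\infty$. So does the outer unstable branch.

It therefore suffices to modify $H_0$ inside the box so that, on each level $E_k$, every trajectory entering with $|w|=r_k$ either stays in the box forever or leaves with $|w|<r_k$.

Take a thin annulus through $w=0$ with symplectic coordinates $(\theta,p)$, where $\theta$ is periodic and $(\theta,p)=(w_1,w_2)$ near $0$. Let $f$ be given by Lemma \ref{planar} and put $d=f-x$. Let $\kappa(p)$ be a cutoff function equal to $1$ near $0$. Define
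$$H=u+\kappa(p)\big[d(u+p,z-z_1)+d(u-p,z-z_2)\big],$$
where the two terms are supported in disjoint $z$-intervals. In these intervals $H_u\mp H_p=1\mp\kappa'd$. This is positive if the square in Lemma \ref{planar} is small, since then $d$ is small.

The coordinate $p$ is conserved. For small $p$, in the first interval we have $H=f(u+p,z-z_1)-p$. So $(u+p,z-z_1)$ follows the planar flow on the level $E+p$, and $\dot\theta=\dot z-1$. In the second interval the planar level is $E-p$, and $\dot\theta=1-\dot z$. A trajectory is thus either trapped or shifted in $\theta$ by $\T(E-p)-\T(E+p)$.

On the level $E_k$ measure $w$ in units of $r_k$. By \eqref{match}, for large $k$ and $|w|\le4$ the untrapped trajectories undergo the shear
$$(w_1,w_2)\mapsto(w_1+g(w_2),w_2),$$
and those with $w_2=0$ are trapped.

We insert three modifications in successive $z$-intervals, using the same sequence $r_k$ in the first two.
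\begin{itemize}
\item[(1)] Use the shear with $g=2\,{\rm sign}$. The untrapped points of the unit circle go into the two arcs $\pm\{(2+\cos\vartheta,\sin\vartheta):0<\vartheta<\pi\}$.
\item[(2)] Take $(\theta,p)=(w_2,-w_1)$ near $0$, which gives the shear $(w_1,w_2)\mapsto(w_1,w_2-g(w_1))$. Choose $g$ smooth and odd, within $\frac1{12}$ of $\sqrt{1-(w_1-2)^2}$ on $[1,3]$. The untrapped points of both arcs go into $[-3,3]\times[-\frac1{12},\frac1{12}]$.
\item[(3)] Use $H=u+\chi(z)\kappa(u)k(w)$ with $\int\chi=1$. Here $k=-(\log6)\,w_1w_2$ near $0$, cut off at so small a scale that $H_u>0$. Near $w=0$ this acts by $(w_1,w_2)\mapsto(w_1/6,6w_2)$. The rectangle goes into $[-\frac12,\frac12]^2$, which lies in the open unit disk.
\end{itemize}

For large $k$, every orbit in the unstable manifold on the level $E_k$ is therefore trapped in the box or escapes. None converges to the Lyapunoff orbit.

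The inequalities above show that no convex combination of $H_0$ and $H$ has a critical point in the box. So the singular subset of $H$ is isotopic to that of $H_0$, and it is again a sphere. Finally, $H=H_0$ near the saddle-center, and $|H-H_0|$ can be made as small as we wish. This proves Theorem \ref{counter}.

\end{document}
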